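\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{booktabs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\card{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\Set\{\}
\DeclarePairedDelimiterX\innerp[2]{\langle}{\rangle}{#1,#2}
\allowdisplaybreaks

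\begin{document}
\title{Counting corners over quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider a set $A\subset G^{k}$ of density $\delta$, where $G$ is a finite $D$-quasirandom group, and let $c_{g}$ be the density of corners with side length $g$ in $A$.
For every $k$ the variance of $c_{g}$ is at most $3D^{-2^{1-k}}$.
For $k=3$ we have $c_{g}\gg\delta^{8}$ for almost all $g$ once $D$ is doubly exponential in a power of $1/\delta$, and the exponent $8$ cannot be lowered below $7$.
A polynomial lower bound also holds for $k=4$.
\end{abstract}
\maketitle

\section{Notation and background}
The subject of this article is the quantitative side of the multidimensional Szemer\'edi theorem over quasirandom groups.
We first fix notation and review the known bounds.

Throughout, $G$ is a non-trivial finite group.
Following Gowers \cite{Gow08}, we call it \emph{$D$-quasirandom} if all its non-trivial unitary representations have dimension at least $D$.
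We write $[i,j]=\Set{i,\dotsc,j}$, and an integral without a specified measure is the average over a finite set.
For $g\in G$ and $i\in[0,k]$ put
\[
T_{[1,i]}^{g}(a_{1},\dotsc,a_{k}) := (ga_{1},\dotsc,ga_{i},a_{i+1},\dotsc,a_{k}).
\]
The $k+1$ points $T_{[1,i]}^{g}\vec a$ form a \emph{(BMZ) corner} with \emph{side length} $g$.
These configurations go back to Bergelson, McCutcheon, and Zhang \cite{BMZ97}.
For $A\subset G^{k}$ let
\[
c_{g}(A) := \int_{\vec a\in G^{k}} \prod_{i=0}^{k} 1_{A}(T_{[1,i]}^{g}\vec a),
\qquad
\bar c(A) := \int_{g} c_{g}(A).
\]
The hypergraph removal lemma \cite{Gow07} provides a number $\epsilon(\delta,k)>0$ such that $\bar c(A)\geq\epsilon(\delta,k)$ whenever $A$ has density at least $\delta$, see \cite[Theorem 1.2]{ZK17}.
(For groups of bounded order the term $g=1_{G}$ suffices.)
Zorin-Kranich showed that over quasirandom groups these corners are spread over nearly all side lengths.

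\begin{theorem}[{\cite[Theorem 2.1]{ZK17}}]
\label{thm:ZK}
If $G$ is $D$-quasirandom and $A\subset G^{k}$ has density at least $\delta$, then $c_{g}(A)>\epsilon(\delta,k)/2$ for all $g$ outside a set of density $o_{D\to\infty;\delta,k}(1)$.
\end{theorem}

Both bounds in this statement are weak.
No rate is given for the exceptional set, and the proof invokes a regularity lemma at each step of an induction on $k$.
For $k\geq 3$ the available lower bounds on $\epsilon(\delta,k)$ come from hypergraph regularity and are worse than any tower of bounded height.

More is known for $k=2$.
There $c_{g}(A)\geq\delta^{4}-\gamma$ outside a set of density $\gamma$, provided that $D\geq\exp(\gamma^{-O(1)})$.
This is due to Austin \cite[Theorem C]{Aus16}, after a qualitative result in \cite{BRZ17}.
Quasipolynomial bounds for the density of corner-free subsets of $G^{2}$ were obtained by Jaber, Lovett, and Ostuni \cite{JLO24} for quasirandom groups, and by the same authors with Liu and Sawhney \cite{JLLOS25} for all groups.
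The latter article also treats colourings of $G^{3}$ for abelian $G$, but not dense subsets.

The commutative case gives no reason to expect an analogue of the bound $\delta^{4}$ in higher dimensions.
Fox, Sah, Sawhney, Stoner, and Zhao \cite{FSSSZ20} constructed $\delta$-dense subsets of $[1,N]^{3}$ that contain at most $\delta^{\Omega(\log(1/\delta))}N^{3}$ corners of \emph{each} non-zero side length.

We will work in the coordinates used in \cite{ZK17}.
For $x=(x_{0},\dotsc,x_{k})\in G^{k+1}$ and $I\subset[0,k]$ write $x_{I}=(x_{i})_{i\in I}$.
The point
\[
N_{i}(x) := (x_{0},x_{0}x_{1},\dotsc,x_{0}\dotsm x_{i-1},(x_{i+1}\dotsm x_{k})^{-1},\dotsc,x_{k}^{-1}) \in G^{k}
\]
is a bijective function of $x_{[0,k]\setminus\Set{i}}$, and $N_{i}(x)=T_{[1,i]}^{g}N_{0}(x)$ for $g=x_{0}\dotsm x_{k}$.
Let $\mu$ be the uniform probability measure on $G^{k+1}$, let $\nu_{g}$ be the uniform probability measure on the fibre $\Set{x_{0}\dotsm x_{k}=g}$, and let $\nu:=\nu_{1_{G}}$.
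Any $k$ of the coordinates are independent and uniformly distributed under $\nu_{g}$.
Hence, with $F_{i}=1_{A}\circ N_{i}$,
\begin{equation}
\label{eq:coordinates}
c_{g}(A) = \int\prod_{i=0}^{k}F_{i}\dif\nu_{g},
\qquad
\bar c(A) = \int\prod_{i=0}^{k}F_{i}\dif\mu,
\qquad
\frac{\card{A}}{\card{G}^{k}} = \int\prod_{i=0}^{k}F_{i}\dif\nu.
\end{equation}

A function is called \emph{bounded} if it takes values in $[-1,1]$.
The letters $C\geq 1$ and $0<\kappa\leq 1$ denote constants that depend only on $k$ and may change between occurrences.
We write $\exp_{r}$ and $\log_{r}$ for the $r$-fold iterates of $\exp$ and $\log$.

\section{Main results}
Our first result gives a power saving in Theorem~\ref{thm:ZK} in every dimension.

\begin{theorem}
\label{thm:exceptional}
Let $k\geq 1$.
The exceptional set in Theorem~\ref{thm:ZK} has density at most $12\,\epsilon(\delta,k)^{-2}D^{-2^{1-k}}$.
\end{theorem}

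The decay cannot be faster than $1/D$.
Indeed, $G=\mathrm{SL}_{2}(\mathbb{F}_{p})$ with $p\geq 5$ is $D$-quasirandom for $D=(p-1)/2$.
Its Borel subgroup $K$ has index $p+1$ and contains a subgroup $K_{0}$ of index $2$.
Let $B$ consist of one right $K_{0}$-coset from each right $K$-coset.
Then $A=B\times G^{k-1}$ has density $1/2$, and $c_{g}(A)=0$ on the set $K\setminus K_{0}$ of density $1/(4D+4)$.

Our main result replaces $\epsilon(\delta,k)$ by a power of $\delta$ in dimensions three and four.

\begin{theorem}
\label{thm:polynomial}
Let $k\in\Set{2,3,4}$ and put $E_{2}=4$, $E_{3}=8$, $E_{4}=1029$.
Let $0<\delta\leq 1/2$, let $G$ be $D$-quasirandom with $D\geq\exp_{k-1}(\delta^{-C})$, and let $A\subset G^{k}$ have density at least $\delta$.
Then
\[
c_{g}(A) \geq \kappa\delta^{E_{k}}
\]
for all $g$ outside a set of density at most $C\delta^{-2E_{k}}D^{-2^{1-k}}$.
\end{theorem}

For $k=2$ the lower bound is Austin's, and only the estimate for the exceptional set is new.
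For $k=3,4$ the theorem shows that the construction in \cite{FSSSZ20} has no counterpart over sufficiently quasirandom groups.
It also implies that, for large $D$, a subset of $G^{3}$ containing no corner with side length $g\neq 1_{G}$ has density at most $(\log\log D)^{-\kappa}$.
In $G^{4}$ the bound is $(\log_{3}D)^{-\kappa}$.
We know of no earlier density bound with a bounded number of logarithms for corners in dimension greater than two.

The exponent $E_{3}$ is within $1$ of the truth, as the next result shows.
We have not tried to optimize $E_{4}$.

\begin{theorem}
\label{thm:example}
Let $k\geq 2$ and $E<\binom{k+1}{2}+1$.
There are arbitrarily small $\delta>0$ such that, for every sufficiently large finite group $G$, some set $A\subset G^{k}$ of density at least $\delta$ satisfies $\bar c(A)\leq\delta^{E}$.
\end{theorem}

The table summarizes the resulting information about the worst-case density of corners with a typical side length, as $D\to\infty$.
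\begin{center}
\begin{tabular}{lccc}
\toprule
 & earlier lower bound & Theorem~\ref{thm:polynomial} & Theorem~\ref{thm:example} \\
\midrule
$k=2$ & $\delta^{4}$ \cite{BRZ17,Aus16} & $\kappa\delta^{4}$ & $\delta^{4-o(1)}$ \\
$k=3$ & $\epsilon(\delta,3)/2$ \cite{ZK17} & $\kappa\delta^{8}$ & $\delta^{7-o(1)}$ \\
$k=4$ & $\epsilon(\delta,4)/2$ \cite{ZK17} & $\kappa\delta^{1029}$ & $\delta^{11-o(1)}$ \\
\bottomrule
\end{tabular}
\end{center}
One would like to have $\bar c(A)\geq\delta^{C}$ for every $k$ as soon as $D\geq\delta^{-C}$.
We do not prove this.
The obstacle for $k=5$ is described in Remark~\ref{rem:k=5}.
A polynomial threshold for $D$ appears to be open even for $k=2$, where the question is raised in \cite{Aus16,JLO24}.

Theorems~\ref{thm:exceptional} and~\ref{thm:polynomial} rest on a bound for the variance and a bound for the mean.
The first is a quantitative form of the multiple weak mixing property \cite[Theorem 2.2]{ZK17}.

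\begin{theorem}
\label{thm:variance}
Let $G$ be $D$-quasirandom and $k\geq 1$.
For $i\in[0,k]$ let $F_{i}$ be a bounded function on $G^{k+1}$ that does not depend on $x_{i}$, and put $c_{g}=\int\prod_{i}F_{i}\dif\nu_{g}$.
Then
\[
\int_{g}\abs[\Big]{c_{g}-\int_{h}c_{h}}^{2} \leq 3D^{-2^{1-k}}.
\]
\end{theorem}

\begin{theorem}
\label{thm:mean}
Under the hypotheses of Theorem~\ref{thm:polynomial} we have $\bar c(A)\geq\kappa\delta^{E_{k}}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:exceptional} and~\ref{thm:polynomial} assuming Theorems~\ref{thm:variance} and~\ref{thm:mean}]
By \eqref{eq:coordinates} and Chebyshev's inequality, the set on which $c_{g}(A)\leq\bar c(A)/2$ has density at most $12\,\bar c(A)^{-2}D^{-2^{1-k}}$.
Insert the lower bound $\epsilon(\delta,k)$ or $\kappa\delta^{E_{k}}$ for $\bar c(A)$.
\end{proof}

\section{Tools}
From here until the end of Section~\ref{sec:mean} the group $G$ is $D$-quasirandom.
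This hypothesis enters through two known inequalities.

\begin{lemma}[{\cite{Gow08,BNP08}, see also \cite[Section 3]{Aus16}}]
\label{lem:mixing}
For $u,v:G\to\R$ we have
\[
\int_{g}\abs[\Big]{\int_{x}u(x)v(gx)-\int u\int v}^{2} \leq D^{-1}\norm{u}_{2}^{2}\norm{v}_{2}^{2}.
\]
\end{lemma}
Inverting variables, we may replace $v(gx)$ by $v(xg)$ or by $v(x^{-1}g)$.
In particular, bounded functions $u,v,w$ satisfy
\begin{equation}
\label{eq:triple}
\abs[\Big]{\int_{xyz=1_{G}}u(x)v(y)w(z)-\int u\int v\int w} \leq D^{-1/2}.
\end{equation}

The second inequality is due to Derksen and Viola, and extends a theorem of Gowers and Viola \cite{GV19}.
\begin{lemma}[\cite{DV23}]
\label{lem:interleaved}
For $u,v:G^{2}\to[0,\infty)$ we have
\[
\abs[\Big]{\int_{x_{0}x_{1}x_{2}x_{3}=1_{G}}u(x_{0},x_{2})v(x_{1},x_{3})-\int u\int v} \leq D^{-1}\norm{u}_{2}\norm{v}_{2}.
\]
\end{lemma}
For bounded $u,v$ of arbitrary sign the left-hand side is at most $2/D$, as one sees by separating positive and negative parts.

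Let $I$ be an index set of size $r\geq 1$.
The box norm of $f:G^{I}\to\R$ is given by
\[
\norm{f}_{\square}^{2^{r}} = \int_{x^{0},x^{1}\in G^{I}}\prod_{\omega\in\Set{0,1}^{I}}f\big((x_{j}^{\omega_{j}})_{j\in I}\big).
\]
A \emph{lower order product} on $G^{I}$ is a function $u=\prod_{j\in I}u_{j}$ in which each $u_{j}$ is bounded and does not depend on $x_{j}$.
For bounded $f$ we have the standard inequalities
\begin{equation}
\label{eq:box}
\norm{f}_{\square}^{2^{r}} \leq \max_{u}\int fu \leq \norm{f}_{\square},
\end{equation}
where $u$ ranges over lower order products.
The first follows by fixing $x^{1}$, and the second from $r$ applications of the Cauchy--Schwarz inequality.
By multilinearity, the maximum is attained with all $u_{j}$ taking values in $\Set{\pm 1}$.

\begin{lemma}
\label{lem:derivative}
Let $f:G^{I}\to[-1,1]$, $r=\card{I}\geq 2$, and $j\in I$.
Let $f^{h}$ be obtained from $f$ by the substitution $x_{j}\mapsto x_{j}h$.
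Then
\[
\int_{x_{j}}\norm{f(x_{j},\cdot)}_{\square} \leq \norm{f}_{\square},
\qquad
\int_{h}\norm{f\cdot f^{h}}_{\square} \leq \norm{f}_{\square}+D^{-2^{-r}}.
\]
The same holds for the substitution $x_{j}\mapsto h^{-1}x_{j}$.
\end{lemma}
\begin{proof}
For $z=(x^{0},x^{1})\in(G^{I\setminus\Set{j}})^{2}$ let $\phi_{z}(x_{j})$ be the product of $f(x_{j},\cdot)$ over the $2^{r-1}$ vertices of the box $z$.
Then $\norm{f}_{\square}^{2^{r}}=\int_{z}(\int\phi_{z})^{2}$.
Hence
\[
\int_{x_{j}}\norm{f(x_{j},\cdot)}_{\square}^{2^{r-1}} = \int_{z}\int\phi_{z} \leq \norm{f}_{\square}^{2^{r-1}}.
\]
As a function of $h$, the quantity $\int\phi_{z}\phi_{z}^{h}$ has mean $(\int\phi_{z})^{2}$, and by Lemma~\ref{lem:mixing} its variance is at most $1/D$.
Therefore
\[
\int_{h}\norm{f\cdot f^{h}}_{\square}^{2^{r}}
= \int_{z}\int_{h}\Big(\int\phi_{z}\phi_{z}^{h}\Big)^{2}
\leq \int_{z}\Big(\int\phi_{z}\Big)^{4}+D^{-1}
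\leq \norm{f}_{\square}^{2^{r}}+D^{-1}.
\]
Both claims now follow from Jensen's inequality.
\end{proof}

We need a slightly stronger conclusion than that of the Frieze--Kannan regularity lemma \cite{FK99}, but at the same exponential cost.
For graphs, a statement of this kind appears in \cite{DLLT23} under the name of intermediate regularity.

\begin{lemma}[Regularity lemma]
\label{lem:regularity}
Let $r=\card{I}\geq 2$, $0<\eta<1$, and $\chi:G^{I}\to[1,M]$.
There are colourings $\psi_{j}$ of $G^{I\setminus\Set{j}}$, $j\in I$, each with at most $2^{\eta^{-2^{r+1}}}$ colours, with the following property.
Put $\psi=(\psi_{j})_{j\in I}$ and $p_{a}=\E(1_{\chi=a}\mid\psi)$.
Then
\[
\norm{(1_{\chi=a}-p_{a})Z}_{\square}\leq\eta
\]
for every $a\in[1,M]$ and every bounded $\psi$-measurable function $Z$ on $G^{I}$.
\end{lemma}
\begin{proof}
Start with constant colourings.
If the conclusion fails for some $a$ and $Z$, then \eqref{eq:box} provides functions $u_{j}:G^{I\setminus\Set{j}}\to\Set{\pm 1}$ with
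\[
\int(1_{\chi=a}-p_{a})Z\prod_{j}u_{j}>\eta^{2^{r}}.
\]
Replace each $\psi_{j}$ by $(\psi_{j},u_{j})$.
The bounded function $Z\prod_{j}u_{j}$ is measurable for the new colourings, so the new conditional expectation $p_{a}'$ satisfies $\norm{p_{a}'-p_{a}}_{2}>\eta^{2^{r}}$.
By Pythagoras' theorem, $\sum_{b}\norm{p_{b}}_{2}^{2}$ increases by more than $\eta^{2^{r+1}}$.
This sum never exceeds $1$, so the process stops after at most $\eta^{-2^{r+1}}$ steps.
\end{proof}

\section{Multiple weak mixing}
We test the sequence $c_{g}$ against itself and remove one function at a time by the Cauchy--Schwarz inequality, as in the discrepancy method of Babai, Nisan, and Szegedy \cite{BNS92}.
No decomposition of the functions is needed.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Let $\sigma_{k}$ be the supremum of $\norm{c-\int c}_{2}$ over all admissible $F_{0},\dotsc,F_{k}$.
For such functions and every $\phi:G\to\R$ we have
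\begin{equation}
\label{eq:test}
\abs[\Big]{\int\phi(x_{0}\dotsm x_{k})\prod_{i=0}^{k}F_{i}\dif\mu}
= \abs[\Big]{\int_{g}\phi(g)c_{g}}
\leq \abs[\Big]{\int\phi}+\sigma_{k}\norm{\phi}_{2}.
\end{equation}
If $k=1$, then $c_{g}=\int_{x}F_{1}(x)F_{0}(x^{-1}g)$, and Lemma~\ref{lem:mixing} gives $\sigma_{1}^{2}\leq D^{-1}$.

Let $k\geq 2$, put $\phi=c-\int c$, and abbreviate $y=x_{1}\dotsm x_{k}$.
Then
\[
\norm{\phi}_{2}^{2}=\int\phi(x_{0}y)\prod_{i=0}^{k}F_{i}\dif\mu.
\]
Since $F_{0}$ is bounded and does not depend on $x_{0}$, the Cauchy--Schwarz inequality gives
\[
\norm{\phi}_{2}^{4}
\leq
\int_{s,t\in G}\int_{x_{1},\dotsc,x_{k}}\phi(sy)\phi(ty)\prod_{i=1}^{k}F_{i}(s,x_{[1,k]})F_{i}(t,x_{[1,k]}).
\]
For fixed $s,t$ the inner integral is of the form \eqref{eq:test} with $k-1$ in place of $k$.
Thus
\begin{align*}
\norm{\phi}_{2}^{4}
&\leq
\int_{s,t}\abs[\Big]{\int_{y}\phi(sy)\phi(ty)}
+\sigma_{k-1}\int_{s,t}\Big(\int_{y}\phi(sy)^{2}\phi(ty)^{2}\Big)^{1/2}\\
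&\leq
(D^{-1/2}+\sigma_{k-1})\norm{\phi}_{2}^{2}.
\end{align*}
Here we used Lemma~\ref{lem:mixing} and $\int\phi=0$ for the first term, and Jensen's inequality for the second.
By induction,
\[
\sigma_{k}^{2}\leq D^{-1/2}+\sigma_{k-1}\leq(1+\sqrt{3})D^{-2^{1-k}}\leq 3D^{-2^{1-k}}.
\qedhere
\]
\end{proof}

\section{Box norm estimates on a single fibre}
In view of \eqref{eq:coordinates}, Theorem~\ref{thm:mean} is a comparison of $\mu$ with $\nu$.
For $k=2$ the regularity lemma reduces it to sets defined by colours of single coordinates, on which the two measures nearly agree by \eqref{eq:triple}.
This is the approach of \cite{Aus16}.
For $k=3$ one is led to colours of pairs of coordinates, and these do distinguish the two measures, since $x_{0}x_{1}=(x_{2}x_{3})^{-1}$ on the support of $\nu$.
Our plan is as follows.
\begin{enumerate}
\item Show that a function of $x_{I}$ with small box norm has little correlation with the other functions under $\nu$, unless one of them sees all coordinates outside $I$.
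\item Replace the colouring of $x_{I}$ by a random colouring of lower order.
This nearly preserves the $\mu$-measure, and at worst roughly squares the $\nu$-measure.
\item Repeat until the remaining colourings cannot tell $\nu$ from $\mu$.
\end{enumerate}
This section supplies the estimates for the first and last steps.

The measure $\nu$ is invariant under cyclic rotations of the coordinates.
We therefore regard $[0,k]$ as a cycle, in which $k$ is adjacent to $0$.
Subsets are written without braces and commas, so that $134=\Set{1,3,4}$.

\begin{definition}
A non-empty set $I\subsetneq[0,k]$ \emph{controls} a family $\cF$ of subsets of $[0,k]$ if there are constants $C,\kappa$ such that
\[
\abs[\Big]{\int f(x_{I})\prod_{J\in\cF}f_{J}(x_{J})\dif\nu} \leq C(\norm{f}_{\square}+D^{-1})^{\kappa}
\]
for all $D$, all $D$-quasirandom groups, and all bounded functions $f$ and $f_{J}$.
\end{definition}
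The empty family is always controlled, by \eqref{eq:box}.
If $I$ controls $\cF$, then it also controls every family whose members are contained in members of $\cF$.

\begin{lemma}
\label{lem:deletion}
Let $\card{I}\geq 2$, and let $i\notin I$ be adjacent to $j\in I$.
If $I$ controls the family $\cF'$ of those $J\in\cF$ that meet $\Set{i,j}$, then $I$ controls $\cF$.
\end{lemma}
\begin{proof}
Write $\Set{i,j}=\Set{l,l+1}$, with indices taken cyclically.
The maps
\begin{equation}
\label{eq:R}
R^{h}:(x_{l},x_{l+1})\mapsto(x_{l}h,h^{-1}x_{l+1}),
\end{equation}
which fix the other coordinates, form a $\nu$-preserving right action of $G$.
The functions $f_{J}$ with $J\notin\cF'$ are invariant under it.
With $\Phi=f\prod_{J\in\cF'}f_{J}$, the square of the integral to be estimated is therefore at most
\[
\int\abs[\Big]{\int_{h}\Phi\circ R^{h}}^{2}\dif\nu = \int_{h}\int\Phi\cdot(\Phi\circ R^{h})\dif\nu.
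\]
For fixed $h$, each $f_{J}\cdot(f_{J}\circ R^{h})$ is a bounded function of $x_{J}$.
So the hypothesis bounds the last expression by $C\int_{h}(\norm{f\cdot(f\circ R^{h})}_{\square}+D^{-1})^{\kappa}$.
Among the coordinates in $I$, the map $R^{h}$ moves only $x_{j}$.
Jensen's inequality and Lemma~\ref{lem:derivative} finish the proof.
\end{proof}
We describe an application of this lemma by saying that the pair $\Set{i,j}$ \emph{deletes} the sets disjoint from it.

\begin{proposition}
\label{prop:control}
The following statements and their cyclic rotations hold.
\begin{enumerate}
\item\label{it:3a} For $k=3$, the set $01$ controls $\Set{02,03,12,13}$.
\item\label{it:3b} For $k=3$, the set $02$ controls the family of all other pairs.
\item\label{it:4a} For $k=4$, the set $134$ controls $\Set{013,014,034,123,124,234}$.
\item\label{it:4b} For $k=4$, the set $234$ controls $\Set{034,123,02,14,24}$.
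\item\label{it:4c} For $k=4$, the set $01$ controls $\Set{12,23,34,04}$, and the set $02$ controls the family of all other pairs.
\end{enumerate}
\end{proposition}
The core of part~\eqref{it:3a} is, up to a change of variables, a version of Austin's estimate for naive corners \cite[Section 4]{Aus16}.

\begin{proof}
\eqref{it:3a}
The pairs $12$ and $03$ delete each other.
It remains to estimate
\begin{equation}
\label{eq:core}
\int f(x_{0},x_{1})u(x_{0},x_{2})v(x_{1},x_{3})\dif\nu
\end{equation}
for bounded $u,v$.
Write $u=\bar u+2w$, where $\bar u(x_{0})=\int_{x_{2}}u(x_{0},x_{2})$.
Since $x_{0},x_{1},x_{3}$ are independent, the contribution of $\bar u$ has absolute value at most $\norm{f}_{\square}$ by \eqref{eq:box}.

The function $w$ is bounded, and $w(x_{0},\cdot)$ has mean zero for every $x_{0}$.
Let $R^{h}$ be the action \eqref{eq:R} on $(x_{2},x_{3})$, which fixes $f$.
Applying the Cauchy--Schwarz inequality as in Lemma~\ref{lem:deletion}, then Lemma~\ref{lem:interleaved}, and then Lemma~\ref{lem:mixing}, we obtain
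\begin{align*}
\abs[\Big]{\int fwv\dif\nu}^{2}
&\leq \int_{h}\int w\cdot(w\circ R^{h})\cdot v\cdot(v\circ R^{h})\dif\nu\\
&\leq \int_{x_{0}}\int_{h}\abs[\Big]{\int_{x_{2}}w(x_{0},x_{2})w(x_{0},x_{2}h)}+\frac{2}{D}
\leq D^{-1/2}+\frac{2}{D}.
\end{align*}
Hence \eqref{eq:core} has absolute value at most $\norm{f}_{\square}+4D^{-1/4}$.

\eqref{it:3b}
Each of the pairs $01,12,23,03$ deletes its complement.
Only $13$ is left, and Lemma~\ref{lem:interleaved} gives the bound $\abs{\int f}+2/D\leq\norm{f}_{\square}+2/D$.

\eqref{it:4a}
The pairs $01,12,23,04$ delete $234,034,014,123$, respectively.
This leaves $013$ and $124$.
Conditionally on $x_{1}$, the quadruple
\[
(y_{0},y_{1},y_{2},y_{3})=(x_{3},x_{4},x_{0}x_{1},x_{2})
\]
is uniformly distributed on $\Set{y_{0}y_{1}y_{2}y_{3}=1_{G}}$.
The functions $f$, $f_{013}$, and $f_{124}$ depend on $(y_{0},y_{1})$, $(y_{0},y_{2})$, and $(y_{1},y_{3})$, respectively.
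So the conditional integral has the form \eqref{eq:core}, and it is bounded by $\norm{f(x_{1},\cdot)}_{\square}+4D^{-1/4}$.
Average over $x_{1}$ using Lemma~\ref{lem:derivative}.

\eqref{it:4b}
The pairs $12$ and $04$ delete $034$ and $123$.
Now fix $x_{2}$ and $x_{4}$.
The constraint becomes $(x_{4}x_{0})(x_{1}x_{2})x_{3}=1_{G}$.
The function $f_{24}$ is constant, and $f_{02}$, $f_{14}$, $f$ are functions of the first, second, and third factor, respectively.
By \eqref{eq:triple} and two applications of the first inequality in Lemma~\ref{lem:derivative}, the integral is bounded by
\[
\int_{x_{2},x_{4}}\abs[\Big]{\int_{x_{3}}f}+D^{-1/2} \leq \norm{f}_{\square}+D^{-1/2}.
\]

\eqref{it:4c}
For $I=01$, the pair $04$ deletes $12$ and $23$, and the pair $12$ deletes $34$ and $04$.
For $I=02$ we may use the pairs $04,01,12,23$, and $02$ is the only pair that meets all four of them.
\end{proof}

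A \emph{complex} is a family of non-empty proper subsets of $[0,k]$ that contains all singletons and is closed under taking non-empty subsets.
We call a complex $\cF$ \emph{mixing} if there are constants $C,\kappa$ such that
\[
\abs[\Big]{\int\prod_{J\in\cF}f_{J}(x_{J})\dif(\nu-\mu)} \leq CD^{-\kappa}
\]
for all $D$, all $D$-quasirandom groups, and all bounded $f_{J}$.
The next lemma uses the dual function argument familiar from degree lowering, see e.g.\ \cite{PP24}.

\begin{lemma}
\label{lem:extension}
Let $I$ be a maximal member of a complex $\cF$, with $r=\card{I}\geq 2$.
If $\cF\setminus\Set{I}$ is mixing and is controlled by $I$, then $\cF$ is mixing.
\end{lemma}
\begin{proof}
Fix the functions $f_{J}$ with $J\neq I$, and put
\[
\Lambda(f)=\int f(x_{I})\prod_{J\neq I}f_{J}(x_{J})\dif(\nu-\mu).
\]
The variable $x_{I}$ is uniformly distributed under both measures.
Conditioning on it, we get $\Lambda(f)=2\int f\Theta$ with a bounded function $\Theta$ on $G^{I}$.

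The factors of a lower order product $u$ on $G^{I}$ can be absorbed into the functions $f_{J}$, so $\abs{\Lambda(u)}\leq CD^{-\kappa}$.
By \eqref{eq:box} it follows that $\norm{\Theta}_{\square}^{2^{r}}\leq CD^{-\kappa}$.
On the other hand,
\[
2\norm{\Theta}_{2}^{2}=\Lambda(\Theta)\leq C(\norm{\Theta}_{\square}+D^{-1})^{\kappa}+\norm{\Theta}_{\square}.
\]
Here the $\nu$-integral is estimated by the control hypothesis.
The $\mu$-integral is estimated by \eqref{eq:box} after fixing the coordinates outside $I$, which is possible because no $J\neq I$ contains $I$.
Thus $\abs{\Lambda(f)}\leq 2\norm{\Theta}_{2}\leq CD^{-\kappa}$ for every bounded $f$.
\end{proof}

\begin{proposition}
\label{prop:mixing-complexes}
The following complexes are mixing:
\begin{enumerate}
\item for $k\geq 2$, the singletons;
\item for $k=3$, the singletons together with $03,23,02,13$;
\item for $k=4$, the singletons together with all pairs.
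\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim fix $x_{3},\dotsc,x_{k}$ and apply \eqref{eq:triple}.
The other complexes are built from the first by Lemma~\ref{lem:extension}, one pair at a time.
For $k=3$ add $03$ and $23$ using Proposition~\ref{prop:control}\eqref{it:3a}, which applies because their complements are absent.
Then add $02$ and $13$ using part~\eqref{it:3b}.
For $k=4$ add the five adjacent pairs and then the five others, using part~\eqref{it:4c}.
\end{proof}

\section{Polynomially many corners}
\label{sec:mean}
We now carry out the second step of the plan.

\begin{definition}
Let $\cF$ be a complex.
An \emph{$(\cF,M)$-set} is a set of the form
\[
X=\Set[\big]{x\in G^{k+1} : (\chi_{J}(x_{J}))_{J\in\cF,\,i\notin J}\in Q_{i}\text{ for every }i\in[0,k]},
\]
where $\chi_{J}:G^{J}\to[1,M]$ are colourings and $Q_{0},\dotsc,Q_{k}$ are arbitrary sets of colour patterns.
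A maximal member $I\in\cF$ with $\card{I}\geq 2$ is \emph{removable} if it controls
\[
\cC(I):=\Set{J\in\cF : J\neq I,\ I\cup J\neq[0,k]}.
\]
\end{definition}
If $\cF$ is mixing, then summing over colour patterns shows that every $(\cF,M)$-set satisfies
\begin{equation}
\label{eq:mixing-set}
\abs{\nu(X)-\mu(X)}\leq CM^{\card{\cF}}D^{-\kappa}.
\end{equation}
The following proposition holds for every $k$.

\begin{proposition}
\label{prop:resampling}
Let $I_{1},\dotsc,I_{m}$ be distinct removable members of a complex $\cF$, and put $\cF'=\cF\setminus\Set{I_{1},\dotsc,I_{m}}$.
Let $0<\gamma\leq 1/2$ and $D\geq(M/\gamma)^{C}$.
For every $(\cF,M)$-set $X$ there is a random $(\cF',M')$-set $X'$, with $M'\leq\exp((M/\gamma)^{C})$, such that
\[
\E\mu(X')\leq\mu(X)+\gamma,
\qquad
\E\nu(X')\geq(\nu(X)/2)^{2^{m}}-\gamma.
\]
\end{proposition}
\begin{proof}
Let $0<\eta<1$ be a parameter to be chosen later.
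We first treat a single removable set $I$.
Apply Lemma~\ref{lem:regularity} to $\chi_{I}$, obtaining $\psi$ and $(p_{a})_{a}$.
On each atom of $\psi$ the numbers $p_{a}$ form a probability vector, and we choose one colour for the whole atom according to it.
This defines a random $\psi$-measurable colouring $\chi_{I}':G^{I}\to[1,M]$.
Let $\tilde X$ be the $(\cF,M)$-set defined in the same way as $X$, but with $\chi_{I}'$ in place of $\chi_{I}$.
We claim that
\begin{equation}
\label{eq:one-step}
\E\mu(\tilde X)\leq\mu(X)+\theta,
\qquad
\E\nu(\tilde X)\geq\nu(X)^{2}/2-\theta,
\end{equation}
where $\theta=CM^{\card{\cF}}(\eta+D^{-1})^{\kappa}$.

Let $V$ be the indicator function of the conditions $Q_{i}$ with $i\in I$.
These do not involve $\chi_{I}$.
Let $U_{a}$ be the indicator function of the conditions $Q_{i}$ with $i\notin I$, evaluated with the colour $a$ in place of $\chi_{I}(x_{I})$.
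Every set $J$ occurring in such a condition omits an index outside $I$.
Hence $U_{a}$ is determined by the colours $\chi_{J}$ with $J\in\cC(I)$.
Put
\[
U=\sum_{a}1_{\chi_{I}=a}U_{a},
\qquad
\bar U=\sum_{a}p_{a}U_{a}.
\]
Then $1_{X}=UV$ and $\E 1_{\tilde X}=\bar UV$ pointwise.

To prove the first inequality in \eqref{eq:one-step}, split $\int(U-\bar U)V\dif\mu$ according to $a$ and to the colours $\chi_{J}$ with $J\neq I$.
There are at most $M^{\card{\cF}}$ terms.
Since $I$ is maximal, each term is an average, over the coordinates outside $I$, of correlations of $1_{\chi_{I}=a}-p_{a}$ with lower order products.
By \eqref{eq:box} it has absolute value at most $\eta$.

For the second inequality fix $t\in[0,1]$.
For a pattern $\zeta\in[1,M]^{\cC(I)}$ let $Y_{\zeta}$ be the set on which $\chi_{J}(x_{J})=\zeta_{J}$ for all $J\in\cC(I)$.
On $Y_{\zeta}$ the function $U_{a}$ equals a constant $U_{a,\zeta}\in\Set{0,1}$.
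So on this set $1_{\bar U\leq t}$ coincides with the indicator function $Z_{\zeta}$ of $\Set{\sum_{a}U_{a,\zeta}p_{a}\leq t}$, which is a $\psi$-measurable function of $x_{I}$.
Consequently
\[
\int(U-\bar U)1_{\bar U\leq t}\dif\nu
=\sum_{a,\zeta}U_{a,\zeta}\int(1_{\chi_{I}=a}-p_{a})Z_{\zeta}\prod_{J\in\cC(I)}1_{\chi_{J}=\zeta_{J}}\dif\nu
\leq\theta,
\]
because $\norm{(1_{\chi_{I}=a}-p_{a})Z_{\zeta}}_{\square}\leq\eta$ and $I$ controls $\cC(I)$.
Since $1_{X}\leq U$, we conclude that $\nu(X\cap\Set{\bar U\leq t})\leq t+\theta$.
Since also $1_{X}\leq V$, it follows that
\begin{align*}
\E\nu(\tilde X)
\geq\int_{X}\bar U\dif\nu
&=\int_{0}^{1}\nu(X\cap\Set{\bar U>t})\dif t\\
&\geq\int_{0}^{\nu(X)}(\nu(X)-t-\theta)\dif t
\geq\frac{\nu(X)^{2}}{2}-\theta.
\end{align*}
This proves \eqref{eq:one-step}.

Now perform this replacement for $I_{1},\dotsc,I_{m}$ in turn, obtaining random sets $X=X^{0},X^{1},\dotsc,X^{m}=:X'$.
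All of them are $(\cF,M)$-sets, so \eqref{eq:one-step} applies at each step with the same $\theta$, conditionally on the earlier choices.
Thus $\E\mu(X')\leq\mu(X)+m\theta$.
By Jensen's inequality the numbers $s_{l}=\E\nu(X^{l})/2$ satisfy $s_{l+1}\geq s_{l}^{2}-\theta$.
Squaring is increasing and $1$-Lipschitz on $[0,1/2]$, so
\[
\E\nu(X')\geq s_{m}\geq s_{0}^{2^{m}}-m\theta.
\]
Take $\eta=(\gamma/M)^{C}$ with $C$ large.
Then $m\theta\leq\gamma$ whenever $D\geq 1/\eta$.

Finally, each $\chi_{I_{l}}'$ is a function of colourings $\psi_{j}$ of $G^{I_{l}\setminus\Set{j}}$, and the sets $I_{l}\setminus\Set{j}$ belong to $\cF'$.
Adjoin each $\psi_{j}$ to the colouring of the corresponding member of $\cF'$.
If $i\notin I_{l}$, then also $i\notin I_{l}\setminus\Set{j}$, so the $i$-th condition can be expressed through the refined colourings of sets that omit $i$.
This exhibits $X'$ as an $(\cF',M')$-set with $M'\leq M\cdot 2^{m\eta^{-2^{k+1}}}$.
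\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Put $\tau=\delta/(2k+2)$ and $\gamma=\delta^{C_{0}}$, where $C_{0}$ is a large absolute constant.
Regard $F_{i}=1_{A}\circ N_{i}$ as a two-colouring of $G^{[0,k]\setminus\Set{i}}$, and apply Lemma~\ref{lem:regularity} with $\eta=\gamma$.
This gives a conditional expectation $P_{i}$ of $F_{i}$ with $\norm{F_{i}-P_{i}}_{\square}\leq\gamma$.
It is determined by colourings of the sets $G^{[0,k]\setminus\Set{i,j}}$, $j\neq i$.
Hence
\[
X:=\Set{x\in G^{k+1} : P_{i}(x)>\tau\text{ for every }i\in[0,k]}
\]
is an $(\cF_{0},M_{0})$-set, where $\cF_{0}$ consists of all non-empty sets of size at most $k-1$ and $M_{0}\leq\exp(\delta^{-C})$.

The coordinates other than $x_{i}$ are uniformly distributed under $\nu$, so
\[
\nu(\Set{F_{i}=1,\ P_{i}\leq\tau})=\int P_{i}1_{P_{i}\leq\tau}\leq\tau.
\]
Together with the last identity in \eqref{eq:coordinates}, this gives $\nu(X)\geq\delta-(k+1)\tau=\delta/2$.
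Replacing the $F_{i}$ by the $P_{i}$ one at a time, and using \eqref{eq:box} with $x_{i}$ fixed, we also get
\begin{equation}
\label{eq:reduction}
\bar c(A)\geq\int\prod_{i=0}^{k}P_{i}\dif\mu-(k+1)\gamma\geq\tau^{k+1}\mu(X)-(k+1)\gamma.
\end{equation}

Next we pass from $\cF_{0}$ to a mixing complex by $k-2$ applications of Proposition~\ref{prop:resampling}.
\begin{itemize}
\item For $k=2$ nothing is removed.
\item For $k=3$ the sets $01$ and $12$ are removable in $\cF_{0}$ by Proposition~\ref{prop:control}\eqref{it:3a}.
We remove both.
\item For $k=4$ the members of $\cC(134)$ are the sets in $\cF_{0}$, other than $134$, that do not contain $02$.
Each lies in one of the six triples in Proposition~\ref{prop:control}\eqref{it:4a}.
So we may remove the five rotations of $134$.
The remaining triples are the five rotations of $234$.
In the new complex, $\cC(234)$ consists of $034$, $123$, the pairs other than $01$, and the singletons.
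Each of these lies in a set listed in Proposition~\ref{prop:control}\eqref{it:4b}.
So a second application, made for each outcome of the first, removes the remaining triples.
\end{itemize}
In each case the final complex is mixing by Proposition~\ref{prop:mixing-complexes}.
The total number of removed sets is $n=0,2,10$ for $k=2,3,4$, respectively.

Each application costs one exponential in the number of colours, so the final random set $X^{*}$ uses at most $\exp_{k-1}(\delta^{-C})$ colours.
If the constant in the hypothesis on $D$ is large enough in terms of $C_{0}$, then all applications are legitimate, and the error in \eqref{eq:mixing-set} for $X^{*}$ is at most $\gamma$.
If $C_{0}$ is large enough, then Proposition~\ref{prop:resampling} and Jensen's inequality give $\E\nu(X^{*})\geq\kappa\delta^{2^{n}}$, with $\kappa$ independent of $C_{0}$.
Therefore
\[
\mu(X)\geq\E\mu(X^{*})-2\gamma\geq\E\nu(X^{*})-3\gamma\geq\kappa\delta^{2^{n}}-3\gamma.
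\]
Insert this into \eqref{eq:reduction}.
Since $\delta\leq 1/2$, for large $C_{0}$ we obtain $\bar c(A)\geq\kappa\delta^{k+1+2^{n}}$, and $k+1+2^{n}=E_{k}$.
\end{proof}

\begin{remark}
\label{rem:k=5}
The restriction $k\leq 4$ comes only from Proposition~\ref{prop:control}.
For $k=5$ a natural first set to remove is $1245$.
After the deletions permitted by Lemma~\ref{lem:deletion} and the substitution $g=x_{2}x_{3}x_{4}$, one would have to bound the average of
\begin{multline*}
f(x_{1},x_{2},x_{4},x_{5})\,u_{1}(x_{1}g,x_{2},x_{4},x_{5})\,u_{2}(x_{1},g^{-1}x_{2},x_{4},x_{5})\\
\cdot u_{4}(x_{1},x_{2},x_{4}g^{-1},x_{5})\,u_{5}(x_{1},x_{2},x_{4},gx_{5})
\end{multline*}
in terms of $\norm{f}_{\square}$ and $D$.
This is a mixing problem for a four-dimensional relative of naive corners, and we have not solved it.
\end{remark}

\section{Sets with few corners}
We combine Mandache's random construction \cite{Man21} with a Behrend-type set \cite{Beh46}.
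For $k=2$ and abelian groups this was done in \cite{FSSSZ20}.
In higher dimensions we use one random label for each interval in $[1,k]$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\cE$ be the set of non-empty intervals $e\subset[1,k]$, so that $m:=\card{\cE}=\binom{k+1}{2}$.
Let $N$ be large and $L=[1,N]^{N}\subset\Z^{N}$.
Classify the tuples $\xi\in L^{\cE}$ by their sum $s=\sum_{e}\xi_{e}$ and by the inner products $b_{ee'}=\innerp{\xi_{e}}{\xi_{e'}}$.
Let $W$ be a largest class and $\beta$ its density.
By the pigeonhole principle, and because the sum is fixed on $W$,
\[
(mN)^{-N}N^{-3m^{2}}\leq\beta\leq N^{-N}.
\]
In particular, $\card{L}^{-1}=\beta^{1-o(1)}$ as $N\to\infty$.

For $\xi,\xi'\in L^{\cE}$ and $i\in[0,k]$ define $\xi^{(i)}_{e}=\xi'_{e}$ if $i\in e$, and $\xi^{(i)}_{e}=\xi_{e}$ otherwise.
We claim that
\begin{equation}
\label{eq:rigid}
\xi^{(0)},\dotsc,\xi^{(k)}\in W \implies \xi=\xi'.
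\end{equation}
Call $e$ and $[0,k]\setminus e$ the two \emph{sides} of $e$, and attach to them the vectors $\xi'_{e}$ and $\xi_{e}$, respectively.
Suppose that one side of each interval has been chosen so that any two chosen sides intersect, and let $\zeta_{e}$ be the attached vectors.
Any two of these vectors occur together in some $\xi^{(i)}\in W$.
Hence $\innerp{\zeta_{e}}{\zeta_{e'}}=b_{ee'}$ and $\innerp{\zeta_{e}}{s}=\sum_{e'}b_{ee'}$.
Since $\abs{s}^{2}=\sum_{e,e'}b_{ee'}$, expanding $\abs{\sum_{e}\zeta_{e}-s}^{2}$ shows that $\sum_{e}\zeta_{e}=s$.

Now fix $e$.
Put positive weights on $[0,k]$ so that the two sides of $e$ have equal weight, while this fails for every other interval.
This is possible because the corresponding hyperplanes in the space of weights are distinct.
Choose the heavier side of every $e'\neq e$.
Either side of $e$ completes this to a pairwise intersecting choice.
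Both resulting sums equal $s$, so $\xi_{e}=\xi'_{e}$.
This proves \eqref{eq:rigid}.

For $e=[u,w]$ and $\vec a\in G^{k}$ put $\pi_{e}(\vec a)=a_{u}^{-1}a_{w+1}$, where $a_{k+1}:=1_{G}$.
Then
\[
\pi_{e}(T_{[1,i]}^{g}\vec a)=
\begin{cases}
a_{u}^{-1}g^{-1}a_{w+1}, & i\in e,\\
a_{u}^{-1}a_{w+1}, & i\notin e.
\end{cases}
\]
Choose independent uniformly random maps $\lambda_{e}:G\to L$, and let
\[
A=\Set{\vec a\in G^{k} : (\lambda_{e}(\pi_{e}(\vec a)))_{e\in\cE}\in W}.
\]
The density of $A$ has mean $\beta$.
Its variance is at most $m/\card{G}$, since the events $\vec a\in A$ and $\vec a'\in A$ are independent unless $\pi_{e}(\vec a)=\pi_{e}(\vec a')$ for some $e$.
A corner with side length $g\neq 1_{G}$ involves $2m$ independent labels, so \eqref{eq:rigid} gives $\E c_{g}(A)=\card{W}\card{L}^{-2m}=\beta\card{L}^{-m}$.
Thus $\E\bar c(A)\leq\beta\card{L}^{-m}+1/\card{G}$.

If $G$ is large enough in terms of $N$, then by the inequalities of Chebyshev and Markov some outcome has density at least $\delta:=\beta/2$ and satisfies
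\[
\bar c(A)\leq 3\beta\card{L}^{-m}=\delta^{m+1-o(1)}.
\]
For large $N$ this is at most $\delta^{E}$.
\end{proof}

\end{document}
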